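\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\osca}{\operatorname{osc}_{\mathrm{ann}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Hardy-weights and the Morse index]{Hardy-weights and the Morse index:\\ an oscillation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

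\begin{abstract}
We prove a counterpart of Sturm's oscillation theorem for operators of $p$-Laplacian type with a potential. Suppose that such an operator in a planar open set fails to be nonnegative on $n\ge1$, but not on $n+1$, pairwise disjoint open subsets. Then its Morse index lies between $n$ and $3n-2$, whatever the coefficients are. No such bound exists in higher dimensions. For uniformly elliptic operators, however, a linear bound holds in every dimension after an arbitrarily small increase of the coupling constant, and only annuli have to be tested. Criteria for Hardy-weights thus become two-sided eigenvalue estimates. In particular, we characterize the nonnegative potentials in $\R^2$ for which the number of bound states has the semiclassical order.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 35P15; Secondary 35B05, 35B09, 35J92, 55M20.
\end{abstract}

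\maketitle

\section{\bf Introduction}

Let $L$ be a nonnegative elliptic operator in a domain $\Omega\subset\R^N$. A function $W\gneqq0$ is a Hardy-weight for $L$ if $L-W$ is still nonnegative. The possible size of $W$ has been studied through optimal weights \cite{dfp,dkp}, through capacities \cite{maz,dp}, and through necessary decay conditions. The last approach is that of Kova\v{r}\'{\i}k and Pinchover \cite{kp}. They show that if a $(p,A)$-Laplacian with a potential is critical with ground state $\phi$, and $W$ is a Hardy-weight outside a compact set, then $W\phi^p$ is integrable near infinity.

The hypothesis of that theorem says that $L-W$ has finite Morse index. For $p=2$ this equivalence is due to Allegretto, Piepenbrink and Devyver \cite{al,pi,dev}; see Proposition~\ref{p-finite} for general $p$. In this paper we ask whether the Hardy property also determines the \emph{value} of the index. On the line it does. By Sturm's theorem, the index is the largest number of disjoint intervals on which $W$ is not a Hardy-weight. In any dimension the corresponding number of disjoint open sets, which we denote by $\osc$, is a lower bound for the index. A converse cannot be read off from eigenfunctions, since these may have arbitrarily high order and only two nodal domains \cite{lewy}.

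Our main result is that in the plane a converse holds nevertheless:
\begin{equation}\label{e-intro}
\osc\ \le\ \ind\ \le\ 3\osc-2\qquad\text{whenever }\osc\ge1 .
\end{equation}
This is true for all $1<p<\infty$, all open sets and all coefficients, and both sides refer to the same operator (Theorem~\ref{t-plane}). In terms of the variational eigenvalues $\lambda_k$ and the energies $\Lambda_k$ of optimal $k$-partitions, it reads
\begin{equation}\label{e-intro2}
\lambda_k\le\Lambda_k\le\lambda_{3k-4}\qquad(k\ge2).
\end{equation}
For $N\ge3$ the index is not bounded by any function of $\osc$. For uniformly elliptic operators we still obtain a linear bound in every dimension, with annuli as test sets, once the potential is multiplied by any $\theta>1$ (Theorem~\ref{t-ann}).

The first inequality in \eqref{e-intro2} and its equality cases were studied by Helffer, Hoffmann-Ostenhof and Terracini \cite{hht}, and Miclo \cite{mi1} proved equality on trees. The closest converse known to us is due to Lee, Oveis Gharan and Trevisan \cite{lot}. They obtain $\Lambda_k\le C\lambda_{2k}$ for Laplacians on planar graphs, and the same with an extra factor $\log k$ on general graphs; see also \cite{mi2}. A constant in front of the eigenvalue changes the operator whose index is counted. No such constant occurs in \eqref{e-intro2}, and for this reason our bound also contains the multiplicity estimate of Nadirashvili \cite{nad}, which improved that of Cheng \cite{cheng}.

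For Schr\"odinger operators in $\R^N$, $N\ge3$, eigenvalue estimates that count cubes go back to Fefferman and Phong \cite{fef} and to Kerman and Sawyer \cite{ks}. In $\R^2$ there are upper bounds \cite{sol,gn,sh} and the lower bound $\ind(-\Delta-W)\ge c\int W\dx$ for $W\geq0$ \cite{gny}. The semiclassical order $\ind(-\Delta-\alpha W)=O(\alpha)$ can fail for integrable $W$ \cite{bl}, and it was characterized for radial $W$ in \cite{ls}. We are not aware of an earlier characterization for general $W\ge0$. Corollary~\ref{c-maz} gives one.

The proof of \eqref{e-intro} is topological. Its key step replaces connected planar sets by contractible subsets of $\R^3$, in a way that preserves both inclusion and disjointness. We combine this with three known devices: spaces of formal barycenters \cite{bc}, the carrier construction from topological combinatorics \cite{mat}, and the lexicographic stratification of Fox and Neuwirth \cite{fn}. Borsuk--Ulam arguments for connected nodal sets on graphs appear in \cite{hp}. The proof of Theorem~\ref{t-ann} uses IMS localization, a stability radius as in \cite{song}, and annuli in the spirit of \cite{gny}.

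Section~\ref{s-prelim} contains the definitions and the results we quote. The theorems are stated and proved in Section~\ref{s-main}. Section~\ref{s-ex} discusses sharpness and gives applications.

\section{\bf Preliminaries}\label{s-prelim}

\subsection{Notation}
Throughout, $\Omega\subset\R^N$ is open, $N\ge2$ and $1<p<\infty$.
\begin{itemize}
\item $B_r(y)$ is an open ball, $|E|$ is the Lebesgue measure of $E$, and $\#E$ is its cardinality.
\item An \emph{annulus} is an open ball or a set $\{r<|x-y|<R\}$ with $0<r<R<\infty$.
\item A \emph{polygon} is a connected finite union of closed nondegenerate triangles in $\R^2$. It may have holes.
\item The \emph{genus} $\gamma(\cS)$ of a set $\cS=-\cS$ in a normed space is the least $k$ for which there is an odd continuous map $\cS\to\R^k\setminus\{0\}$, and $\gamma(\emptyset)=0$. By the Borsuk--Ulam theorem, the unit sphere of a $k$-dimensional space has genus $k$.
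\end{itemize}

\subsection{The quasilinear case}
Let $A$ be a measurable symmetric matrix function on $\Omega$ which is locally bounded and locally uniformly positive definite, and let $V\in L^1_\loc(\Omega)$ be real. With $|\xi|_A^2=\xi\cdot A\xi$, put
\[
Q[\varphi]=Q_{A,V}[\varphi]:=\int_\Omega\big(|\nabla\varphi|_A^p+V|\varphi|^p\big)\dx .
\]
The associated operator is $L(A,V)u=-\nabla\cdot(|\nabla u|_A^{p-2}A\nabla u)+V|u|^{p-2}u$.

We say that $Q$ is \emph{supercritical} in an open set $\omega\subset\Omega$ if $Q[\varphi]<0$ for some $\varphi\in C_c^\infty(\omega)$. Otherwise we write $Q\ge0$ in $\omega$. By mollification, compactly supported Lipschitz test functions give the same notion. A function $W\gneqq0$ is a \emph{Hardy-weight} for $Q_{A,V}$ in $\omega$ if $Q_{A,V-W}\ge0$ in $\omega$. If $V$ is locally bounded, or lies in the Morrey class used in \cite{kp}, then $Q\ge0$ in a subdomain if and only if $L(A,V)u=0$ has a positive solution there \cite[Theorem~4.3]{pp}.

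\begin{definition}
The \emph{oscillation number} $\osc(Q)$ is the supremum of the number of pairwise disjoint open subsets of $\Omega$ in each of which $Q$ is supercritical. If only sets $\cR\cap\Omega$ with pairwise disjoint annuli $\cR$ are allowed, we write $\osca(Q)$.

A set $\cS=-\cS\subset C^1_c(\Omega)$ is \emph{admissible} if its elements are supported in one compact subset of $\Omega$, it is compact in the $C^1$ norm, and $Q<0$ on $\cS$. The \emph{Morse index} is
\[
\ind(Q):=\sup\{\gamma(\cS):\ \cS\text{ admissible}\}.
\]
\end{definition}

\begin{lemma}\label{l-basic}
\begin{enumerate}
\item $\osca(Q)\le\osc(Q)\le\ind(Q)$.
\item If $Q\ge0$ on the common kernel of $m$ linear functionals on $C_c^1(\Omega)$ that are continuous in the $C^1$ norm, then $\ind(Q)\le m$.
\item For $p=2$, $\ind(Q)$ is the supremum of the dimensions of the subspaces of $C_c^1(\Omega)$ on which $Q$ is negative definite.
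\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi_1,\dots,\varphi_n$ have disjoint supports and $Q[\varphi_i]<0$, then the unit sphere of their span is admissible. This gives (1). The functionals in (2) define an odd map from any admissible set into $\R^m\setminus\{0\}$. In (3), the unit sphere of a finite-dimensional negative subspace is admissible. Conversely, if $\varphi_1,\dots,\varphi_m$ span a negative subspace of maximal dimension, then (2) applies to the functionals $Q(\,\cdot\,,\varphi_i)$.
\end{proof}

\subsection{The linear case}\label{ss-lin}
Let $p=2$, let $u\in W^{1,2}_\loc(\Omega)$ be a positive continuous solution of $L(A,V)u=0$, and let $0\le W\in L^1_\loc(\Omega)$. For an open set $\omega\subset\Omega$ and a compact set $F\subset\omega$, define
\[
\operatorname{cap}_u(F,\omega):=\inf\Big\{\int_\omega u^2|\nabla\psi|_A^2\dx:\ \psi\in C_c^\infty(\omega),\ \psi\ge1\text{ on }F\Big\},
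\]
\[
\mathfrak m(\omega):=\sup_{|F|>0}\ \frac{\int_FWu^2\dx}{\operatorname{cap}_u(F,\omega)} .
\]
Since $Q_{A,V}[u\psi]=\int u^2|\nabla\psi|_A^2\dx$, Maz'ya's criterion (\cite[Section~2.3]{maz}; for general Dirichlet forms see \cite[Section~2.4]{fot}) gives
\begin{equation}\label{e-maz}
\mathfrak m(\omega)\le\tfrac14\ \Longrightarrow\ Q_{A,V-W}\ge0\text{ in }\omega\ \Longrightarrow\ \mathfrak m(\omega)\le1 .
\end{equation}

\section{\bf Main results}\label{s-main}

\subsection{Hardy-weights near infinity}
We begin with the qualitative statement that links the index to the setting of \cite{kp}. It is not used in the later proofs.

\begin{proposition}\label{p-finite}
Let $A$ be locally H\"older continuous and $V$ locally bounded. The following are equivalent:
{\rm(a)} $\ind(Q)<\infty$;
{\rm(b)} $\osc(Q)<\infty$;
{\rm(c)} $Q\ge0$ in $\Omega\setminus K$ for some compact $K\subset\Omega$.
\end{proposition}

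\begin{proof}
Lemma~\ref{l-basic} shows that (a) implies (b). If (b) holds, take $\osc(Q)$ test functions with disjoint supports and negative energy. The union $K$ of their supports satisfies (c).

Assume (c). There is a positive solution in $\Omega\setminus K$, and it is of class $C^1$ by the standard regularity theory. Choose a positive $v\in C^1(\Omega)$ that agrees with it outside a compact set $K_1\subset\Omega$ containing $K$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $K_1$, and let $F\subset\Omega$ be a finite union of closed cubes of a grid that contains $\operatorname{supp}\zeta$.

For $\varphi\in C_c^1(\Omega)$ put $\psi=|\varphi|^pv^{1-p}$ and $X=|\nabla v|_A^{p-2}A\nabla v$. Testing the equation with $(1-\zeta)\psi$ gives
\[
Q[\varphi]=\int_\Omega\big(|\nabla\varphi|_A^p-X\cdot\nabla\psi\big)\dx+\int_F\big(X\cdot\nabla(\zeta\psi)+\zeta V|\varphi|^p\big)\dx .
\]
The first integrand is nonnegative by Picone's inequality, so we may discard it outside $F$. On $F$ the terms containing $X$ are bounded by $C(|\varphi|^{p-1}|\nabla\varphi|+|\varphi|^p)$. Hence
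\[
Q[\varphi]\ge\int_F\big(c|\nabla\varphi|^p-C|\varphi|^p\big)\dx
\]
with $c>0$. Divide $F$ into sufficiently small cubes. By Poincar\'e's inequality, $Q[\varphi]\ge0$ whenever $\varphi$ has mean zero on each of them. Lemma~\ref{l-basic}(2) gives (a).
\end{proof}

Applied to $Q_{A,V-W}$, the proposition shows that $W$ is a Hardy-weight near infinity exactly when the index is finite. We now estimate this index.

\subsection{The planar case}

\begin{theorem}\label{t-plane}
Let $N=2$ and $n=\osc(Q)$. If $n=0$, then $\ind(Q)=0$. If $1\le n<\infty$, then
\[
n\ \le\ \ind(Q)\ \le\ 3n-2 .
\]
\end{theorem}

The proof rests on three lemmas. For a polygon $C$, call the bounded components of $\R^2\setminus C$ its \emph{holes}, and let $\widehat C$ be the union of $C$ and its holes. Define
\begin{equation}\label{e-lift}
U(C):=\big(C\times[0,|\widehat C|]\big)\ \cup\bigcup_{H\text{ a hole of }C}\big(\overline H\times[|H|,|\widehat C|]\big)\ \subset\ \R^3 .
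\end{equation}
Thus each hole receives a roof, whose underside is at a height equal to the area of the hole.

\begin{lemma}\label{l-lift}
Let $C$ and $C'$ be polygons.
\begin{enumerate}
\item $U(C)$ is compact and contractible.
\item If $C\subset C'$, then $U(C)\subset U(C')$.
\item If $C\cap C'=\emptyset$, then $U(C)\cap U(C')=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\widehat C$ let $h_C(z)$ be the area of the hole containing $z$, with $h_C=0$ on $C$. The boundary of a hole lies in $C$, so
\[
U(C)=\{(z,t):\ z\in\widehat C,\ h_C(z)\le t\le|\widehat C|\}.
\]

(1) There are finitely many holes, so $U(C)$ is compact. Raising $t$ deforms $U(C)$ onto $\widehat C\times\{|\widehat C|\}$. The set $\widehat C$ is a polygon without holes, and hence is contractible.

(2) Every component of $\R^2\setminus C'$ lies in a component of $\R^2\setminus C$. Therefore $\widehat C\subset\widehat{C'}$, and $h_{C'}\le h_C$ on $\widehat C$.

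(3) Being connected, each polygon lies in a single component of the complement of the other. Suppose that $C'$ lies in a hole $H$ of $C$. The set $\R^2\setminus H$ is connected, unbounded and disjoint from $C'$, so $\widehat{C'}\subset H$. Since $\widehat{C'}$ is compact and $H$ is open, $|\widehat{C'}|<|H|$. Thus $U(C')$ lies over $H$ at heights less than $|H|$, while the part of $U(C)$ over $H$ has height at least $|H|$.

By symmetry, it remains to consider the case in which neither polygon lies in a hole of the other. Then the connected set $\widehat C$ misses $C'$ and contains $C$. So it lies in the unbounded component of $\R^2\setminus C'$, which means that $\widehat C\cap\widehat{C'}=\emptyset$.
\end{proof}

Let $\cM_n$ be the set of signed measures on $\R^3$ that have total variation $1$ and are supported on at most $n$ points. We give it the metric
\[
\beta(\mu^+,\tilde\mu^+)+\beta(\mu^-,\tilde\mu^-),
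\]
where $\beta$ is the bounded Lipschitz metric of weak convergence. The map $\mu\mapsto-\mu$ is an isometry.

\begin{lemma}\label{l-atoms}
There is an odd continuous map $\cM_n\to\R^{3n-2}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\pi_1(x)=x_1$ and $\pi_2(x)=(x_1,x_2)$. For $\mu\in\cM_n$ with support $S$, put
\[
j(\mu):=\#\pi_1(S)+\#\pi_2(S)+\#S\ \in\{3,\dots,3n\}.
\]
Let $s(\mu)$ be the sign of the atom that comes first in the lexicographic order. Then $j$ is even and $s$ is odd.

We claim that $s$ is locally constant on each level set of $j$. Let $\mu_k\to\mu$ with $j(\mu_k)=j(\mu)$, and let $S_k$ be the support of $\mu_k$. Every atom $x$ of $\mu$ is the limit of atoms $x^k$ of $\mu_k$ of the same sign. For large $k$, a strict inequality between coordinates of two atoms of $\mu$ persists for the approximating atoms. So each of the three terms of $j(\mu_k)$ is at least the corresponding term of $j(\mu)$, and therefore equal to it.

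Equality of the third terms shows that $x\mapsto x^k$ is a bijection of $S$ onto $S_k$. Equality of the first two shows that atoms with the same image under $\pi_1$, or under $\pi_2$, keep this property. The bijection therefore preserves the lexicographic order, and $s(\mu_k)=s(\mu)$. This proves the claim.

Let $E_l^\pm=\{\mu:\ j(\mu)=l,\ s(\mu)=\pm1\}$, so that $E_l^-=-E_l^+$. Define
\[
f_l(\mu):=\dist(\mu,E_l^-)-\dist(\mu,E_l^+),
\]
with $f_l=0$ if the two sets are empty. Each $f_l$ is odd and continuous. By the claim, $f_l(\mu)\ne0$ when $j(\mu)=l$. The map $(f_3,\dots,f_{3n})$ has the required properties.
\end{proof}

\begin{lemma}\label{l-top}
Let $D_1,\dots,D_m$ be polygons, no $n+1$ of which are pairwise disjoint, and let
\[
\Sigma:=\Big\{a\in\R^m:\ \sum_i|a_i|=1,\quad a_ia_j\ge0\text{ whenever }D_i\cap D_j\ne\emptyset\Big\}.
\]
Then $\gamma(\Sigma)\le3n-2$.
\end{lemma}

\begin{proof}
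By Lemma~\ref{l-atoms}, it suffices to construct an odd continuous map $\Sigma\to\cM_n$.

The set $\Sigma$ is a subcomplex of the boundary of the cross-polytope. We identify a face with the sign vector $\sigma\in\{-1,0,1\}^m$ of its relative interior. Let $\mathcal C(\sigma)$ be the set of components of $\bigcup_{\sigma_i\ne0}D_i$. These are pairwise disjoint polygons. Any two of the $D_i$ in this union that meet carry the same sign, so each $C\in\mathcal C(\sigma)$ has a well-defined sign.

For such a $C$, let $\nu(C)\ge1$ be the largest number of pairwise disjoint members of $\{D_1,\dots,D_m\}$ contained in $C$. Then
\begin{equation}\label{e-budget}
\sum_{C\in\mathcal C(\sigma)}\nu(C)\le n .
\end{equation}
By Lemma~\ref{l-lift}, the sets $U(C)$, $C\in\mathcal C(\sigma)$, are compact and pairwise disjoint. Let $\Phi(\sigma)$ be the set of signed measures of total variation $1$ that are supported in their union and have, in each $U(C)$, at most $\nu(C)$ support points, all with the sign of $C$. By \eqref{e-budget}, $\Phi(\sigma)\subset\cM_n$. Clearly $\Phi(-\sigma)=-\Phi(\sigma)$. We need two further properties.

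\emph{If $\sigma$ is a face of $\tau$, then $\Phi(\sigma)\subset\Phi(\tau)$.} Each $C\in\mathcal C(\sigma)$ lies in some $C'\in\mathcal C(\tau)$ of the same sign, and then $U(C)\subset U(C')$. Moreover, for fixed $C'$ we have $\sum_{C\subset C'}\nu(C)\le\nu(C')$, because the sets $C$ are disjoint.

\emph{Each $\Phi(\sigma)$ is contractible.} Contract every $U(C)$ within itself to a point $q_C$, and push the measures forward under this homotopy. This is continuous, preserves signs and total variation, and does not increase the number of atoms in any $U(C)$. It deforms $\Phi(\sigma)$ into the simplex spanned by the measures $\operatorname{sign}(C)\,\delta_{q_C}$. That simplex lies in $\Phi(\sigma)$, since $\nu(C)\ge1$.

We now define an odd map on $\Sigma$ by induction on the dimension of the faces, so that each closed face $\sigma$ is sent into $\Phi(\sigma)$. From each pair $\{\sigma,-\sigma\}$ choose one face $\sigma$. If it is a vertex, send it to any point of $\Phi(\sigma)$. Otherwise its boundary is already mapped into $\Phi(\sigma)$ by the first property, and the map extends to $\sigma$ by the second. On the face $-\sigma$, which is disjoint from $\sigma$, define the map by oddness.
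\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-plane}]
If $n=0$, there is no nonempty admissible set. In view of Lemma~\ref{l-basic}, it remains to show that $\gamma(\cS)\le3n-2$ for every nonempty admissible $\cS$.

Let $\varphi\in\cS$ and $\varphi_\varepsilon=(|\varphi|-\varepsilon)_+$. By dominated convergence, $Q[\varphi_\varepsilon]<0$ for small $\varepsilon>0$. The compact set $\{|\varphi|\ge\varepsilon\}$ meets only finitely many components $G$ of $\{\varphi\ne0\}$. Each function $\varphi_\varepsilon\mathbf 1_G$ is Lipschitz with compact support in $G$, and
\[
Q[\varphi_\varepsilon]=\sum_GQ[\varphi_\varepsilon\mathbf 1_G].
\]
So one term is negative. As the corresponding $G$ is open and connected, there is a polygon $D\subset G$ whose interior contains the support of $\varphi_\varepsilon\mathbf 1_G$. Thus $Q$ is supercritical in the interior of $D$, and $\varphi$ does not vanish on $D$.

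The latter property persists for all functions close to $\varphi$. By compactness, there are polygons $D_1,\dots,D_m\subset\Omega$ with supercritical interiors such that every $\varphi\in\cS$ has a strict constant sign on at least one of them. By the definition of $n$, no $n+1$ of these polygons are pairwise disjoint. Put
\begin{equation}\label{e-coord}
a_i(\varphi):=\Big(\min_{D_i}\varphi\Big)_+-\Big(\min_{D_i}(-\varphi)\Big)_+ .
\end{equation}
The map $a=(a_1,\dots,a_m)$ is odd, continuous and nowhere zero on $\cS$. If $a_i(\varphi)a_j(\varphi)<0$, then $\varphi$ has opposite signs on $D_i$ and $D_j$, so these polygons are disjoint. Hence $a/\sum_i|a_i|$ maps $\cS$ into $\Sigma$, and Lemma~\ref{l-top} completes the proof.
\end{proof}

For $0\le W\in L^1_\loc(\Omega)$ define
\[
\lambda_k:=\inf\{\lambda:\ \ind(Q_{A,V-\lambda W})\ge k\},\qquad
\Lambda_k:=\inf\{\lambda:\ \osc(Q_{A,V-\lambda W})\ge k\}.
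\]
The $\lambda_k$ are the min-max values of Ljusternik--Schnirelmann type for the weight $W$; for $p=2$ they are the usual min-max values. If $Q_{A,V}\ge0$, then $\Lambda_k$ is the infimum, over all $k$-tuples of disjoint open sets, of the largest of the $k$ best Hardy constants of $W$ in these sets.

\begin{corollary}\label{c-part}
If $N=2$ and $k\ge2$, then $\lambda_k\le\Lambda_k\le\lambda_{3k-4}$.
\end{corollary}

\begin{proof}
The first inequality follows from Lemma~\ref{l-basic}(1). By Theorem~\ref{t-plane}, $\osc\le k-1$ implies $\ind\le3k-5$, which gives the second.
\end{proof}

\subsection{The case of arbitrary dimension}

\begin{theorem}\label{t-ann}
Let $N\ge2$ and $\theta>1$, and suppose that $\kappa^{-1}|\xi|\le|\xi|_{A(x)}\le\kappa|\xi|$ for all $x\in\Omega$ and $\xi\in\R^N$. There is a constant $C=C(N,p,\kappa,\theta)$ such that, for every $V\in L^1_\loc(\Omega)$,
\[
\osca(Q_{A,V})\ \le\ \ind(Q_{A,V})\ \le\ C\,\osca(Q_{A,\theta V}).
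\]
\end{theorem}

\begin{proof}
Only the upper bound needs proof. Let $a=\osca(Q_{A,\theta V})<\infty$, and let $\cS\ne\emptyset$ be admissible for $Q_{A,V}$. Below, $C$ denotes constants that depend only on $N,p,\kappa,\theta$.

The set $\cS$ stays admissible if we replace $\Omega$ by a suitable bounded open subset, and $V$ by $\max\{V,-M\}$ with $M$ large. Neither change increases $\osca(Q_{A,\theta V})$. So we may assume that $\Omega$ is bounded and $V$ is bounded below.

Call an open set $G\subset\R^N$ \emph{good} if $Q_{A,\theta V}\ge0$ in $G\cap\Omega$, and \emph{bad} otherwise. Open subsets of good sets are good, and at most $a$ pairwise disjoint annuli are bad. By Poincar\'e's inequality, all balls of some fixed small radius are good. Any ball containing $\Omega$ is bad, because $Q_{A,V}[\varphi]<0$ implies $Q_{A,\theta V}[\varphi]<0$. In particular $a\ge1$.

\smallskip
\emph{Step 1: a finite set of centers.}
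Let $\rho(x)$ be the largest radius of a good ball centered at $x$. The function $\rho$ is finite, $1$-Lipschitz, bounded away from zero, and tends to infinity as $|x|\to\infty$.

Choose $y_1,y_2,\dots$ successively, so that $y_i$ minimizes $\rho$ among the points $x$ for which $B_{2\rho(x)}(x)$ misses the previous balls $B_{2\rho(y_l)}(y_l)$. These balls are bad and disjoint, so the process stops with a set $Y$ of at most $a$ points.

Given $x$, let $i$ be the first index such that $B_{2\rho(x)}(x)$ meets $B_{2\rho(y_i)}(y_i)$. Then $\rho(y_i)\le\rho(x)$, and hence $\dist(x,Y)\le4\rho(x)$. After a dilation we may assume that $\rho\ge1$ and that distinct points of $Y$ are at distance at least $1$. With $d(x):=\max\{\dist(x,Y),4\}$, we conclude that
\begin{equation}\label{e-good}
B_{d(x)/4}(x)\ \text{ is good for every }x\in\R^N .
\end{equation}

\smallskip
\emph{Step 2: scales.}
Let $Y_0=Y$. For $k\ge1$, let $Y_k$ be a maximal subset of $Y_{k-1}$ with mutual distances at least $2^k$. Every point of $Y$ is at distance less than $2^{k+1}$ from $Y_k$. Fix $k_0\geq 0$ with $d<2^{k_0+3}$ on $\Omega$. A \emph{node} is a pair $(y,k)$ with $0\le k\le k_0$ and $y\in Y_k$. The sets
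\[
Z(y,k):=\{x:\ d(x)\ge2^{k+2},\ |x-y|<2^{k+4}\}
\]
cover $\Omega$. To see this for a given $x$, choose $k$ with $2^{k+2}\le d(x)<2^{k+3}$.

Call a node $(y,k)$ \emph{isolated} if $k\ge4$ and no $y'\in Y$ satisfies $2^{k-1}\le|y-y'|<2^{k+7}$. We claim that at most $Ca$ nodes are not isolated.

At most $4a$ nodes have $k<4$. Suppose that $k\ge4$ and that such a $y'$ exists. Choose $y''\in Y_{k-4}$ with $|y'-y''|<2^{k-3}$. Then $0<|y-y''|<2^{k+8}$, so $y$ and $y''$ do not both belong to $Y_{k+8}$. Thus there is $z\in Y_{k-4}\setminus Y_{k+8}$ with $|z-y|<2^{k+8}$. For fixed $z\in Y$ this leaves at most $12$ values of $k$, and for each of them at most $C$ points $y\in Y_k$. The claim follows.

\smallskip
\emph{Step 3: good annuli.}
If the nodes $(y,k)$, $i\le k\le j$, are all isolated, put
\[
\cR(y,i,j):=\{x:\ 2^{i+1}<|x-y|<2^{j+5}\}=\bigcup_{k=i}^j\cR(y,k,k).
\]
Two such annuli with different centers are disjoint. Indeed, suppose that $x\in\cR(y,k,k)\cap\cR(y',k',k')$ with $y\ne y'$ and $k\le k'$. Then $|y-y'|<2^{k'+6}$, and so $|y-y'|<2^{k'-1}$ because $(y',k')$ is isolated. It follows that $2^{k+5}>|x-y|>2^{k'}$, that is, $k'\le k+4$. Since $y,y'\in Y_k$, we get $2^k\le|y-y'|<2^{k+3}$. This contradicts the isolation of $(y,k)$.

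Choose a family $\mathcal F$ of pairwise disjoint bad annuli of this form with the largest possible cardinality. Then $\#\mathcal F\le a$. By shrinking its members, we may assume that for each $\cR(y,i,j)\in\mathcal F$ every proper subinterval of $[i,j]$ gives a good annulus.

Call a node $(y,k)$ \emph{exceptional} if it is not isolated, or if $\min\{|k-i|,|k-j|\}\le4$ for some $\cR(y,i,j)\in\mathcal F$. There are at most $Ca$ exceptional nodes. The other nodes split into maximal \emph{runs} $\{(y,k):\ i\le k\le j\}$. Each run is preceded by the exceptional node $(y,i-1)$, so there are at most $Ca$ runs.

The annulus $\cR(y,i,j)$ of a run either comes from a proper subinterval of a member of $\mathcal F$, or is disjoint from all members of $\mathcal F$. In both cases it is good.

\smallskip
\emph{Step 4: cut-off functions.}
For an exceptional node $(y,k)$, cover $Z(y,k)$ by at most $C$ balls of radius $2^{k-2}$ with centers in $Z(y,k)$. For each ball take a smooth function $\psi\ge0$ that equals $1$ on it, is supported in the concentric ball of radius $2^{k-1}$, and satisfies $|\nabla\psi|\le C2^{-k}$. The larger ball is good by \eqref{e-good}.

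For a run, take a smooth radial function $\psi\ge0$ with compact support in $\cR(y,i,j)$ that equals $1$ on $\{2^{i+2}\le|x-y|\le2^{j+4}\}$ and satisfies $|\nabla\psi|\le C/|x-y|$. It equals $1$ on all the sets $Z(y,k)$ of the run.

Denote the resulting functions by $\psi_l$. Each is supported in a good set, and $\Psi:=(\sum_l\psi_l^p)^{1/p}\ge1$ on $\Omega$. Let $\mathcal N$ consist of the exceptional nodes and the end nodes of the runs, so that $\#\mathcal N\le Ca$. Then
\begin{equation}\label{e-err}
E:=\sum_l|\nabla\psi_l|^p\le C\sum_{(y,k)\in\mathcal N}2^{-kp}\,\mathbf 1_{T(y,k)},
\end{equation}
where $T(y,k):=\{x:\ d(x)\ge2^k,\ |x-y|<2^{k+5}\}$. For the end nodes of runs, the lower bound on $d$ follows from their isolation.

Put $\chi_l=\psi_l/\Psi$ on $\Omega$. Then $\sum_l\chi_l^p=1$. H\"older's inequality gives $|\nabla\Psi|^p\le E$, and hence $\sum_l|\nabla\chi_l|^p\le2^pE$. Let $\theta'=(1+\theta)/2$. For $\varphi\in C_c^1(\Omega)$ we have
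\[
|\nabla(\chi_l\varphi)|_A^p\le\theta'\chi_l^p|\nabla\varphi|_A^p+C|\varphi|^p|\nabla\chi_l|^p .
\]
Summing over $l$ and using goodness, we obtain
\begin{equation}\label{e-ims}
0\le\sum_lQ_{A,\theta V}[\chi_l\varphi]\le\theta\,Q_{A,V}[\varphi]-(\theta-\theta')\int_\Omega|\nabla\varphi|_A^p\dx+C\int_\Omega E|\varphi|^p\dx .
\end{equation}

\smallskip
\emph{Step 5: absorbing the error.}
Let $0<\eta<1/(2\sqrt N)$. For each $(y,k)\in\mathcal N$, take the cubes of a grid of side $\eta2^k$ that meet $T(y,k)$. Altogether there are at most $C\eta^{-N}a$ cubes. On the cubes belonging to $(y,k)$ we have $2^{k-1}\le d\le2^{k+6}$ and $|x-y|<2^{k+6}$. As the points of $Y_k$ are $2^k$-separated, almost every point lies in at most $C$ cubes.

Suppose that $\varphi$, extended by zero, has mean zero on all these cubes. Poincar\'e's inequality and \eqref{e-err} give
\[
\int_\Omega E|\varphi|^p\dx\le C\eta^p\int_\Omega|\nabla\varphi|_A^p\dx .
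\]
For $\eta=\eta(N,p,\kappa,\theta)$ small enough, \eqref{e-ims} then yields $Q_{A,V}[\varphi]\ge0$. By Lemma~\ref{l-basic}(2), $\gamma(\cS)\le C\eta^{-N}a$.
\end{proof}

\subsection{The linear case}
In the setting of Subsection~\ref{ss-lin}, let $M(t)$ be the supremum of the number of pairwise disjoint open sets $\omega\subset\Omega$ with $\mathfrak m(\omega)>t$. Define $M_{\rm ann}(t)$ in the same way, using only the sets $\cR\cap\Omega$ with pairwise disjoint annuli $\cR$.

\begin{corollary}\label{c-maz}
\begin{enumerate}
\item If $N=2$, then
\[
M(1)\le\ind(Q_{A,V-W})\le\max\{0,\,3M(1/4)-2\}.
\]
\item Let $N\ge2$, $V=0$ and $u=1$, and let $A$ be as in Theorem~\ref{t-ann}. Then, for all $\alpha>0$,
\[
M_{\rm ann}(1/\alpha)\le\ind(Q_{A,-\alpha W})\le C(N,\kappa)\,M_{\rm ann}\big(1/(5\alpha)\big).
\]
\end{enumerate}
In particular, for any $0\le W\in L^1_\loc(\R^2)$, we have $\ind(-\Delta-\alpha W)=O(\alpha)$ as $\alpha\to\infty$ if and only if $M_{\rm ann}(t)=O(1/t)$ as $t\to0$.
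\end{corollary}

\begin{proof}
Combine \eqref{e-maz} with Theorem~\ref{t-plane} for (1), and with Theorem~\ref{t-ann} for $\theta=5/4$ for (2).
\end{proof}

Part (1) extends Maz'ya's criterion, with its constant $4$ unchanged, from positivity to the Morse index of an arbitrary symmetric operator in the plane.

\begin{remark}
The proof of Theorem~\ref{t-plane} makes no use of ellipticity or of any regularity of solutions. It does use the energy functional, and we make no claim about the nonsymmetric operators that are also treated in \cite{kp}.
\end{remark}

\section{\bf Examples}\label{s-ex}

The first three examples share a construction. Let $g$ be a smooth metric on the sphere $\mathbb S^N$, with Laplace eigenvalues $0=\mu_1<\mu_2\le\dots$. In stereographic coordinates, the form
\[
Q^\lambda[\varphi]:=\int\big(|\nabla\varphi|_g^2-\lambda\varphi^2\big)\,\mathrm{dvol}_g
\]
is a functional $Q_{A,V}$ on $\R^N$ with $p=2$ and smooth coefficients. Points have zero capacity, so $\ind(Q^\lambda)$ is the number of eigenvalues below $\lambda$. The following variant of Courant's argument bounds the oscillation number.

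\begin{lemma}\label{l-courant}
For each $k$ there is $\eta>0$ such that $\osc(Q^{\mu_k+\eta})\le k$.
\end{lemma}

\begin{proof}
Suppose not, and let $\eta\to0$. By compactness we obtain $L^2$-normalized functions $u_0,\dots,u_k\in H^1(\mathbb S^N)$ with energies at most $\mu_k$ and $u_iu_j=0$ almost everywhere for $i\ne j$. Some nontrivial combination of $u_1,\dots,u_k$ is orthogonal to the first $k-1$ eigenfunctions. Its Rayleigh quotient is at most $\mu_k$, so it is an eigenfunction. But it vanishes almost everywhere on $\{u_0\ne0\}$, which has positive measure. This contradicts unique continuation.
\end{proof}

\subsection{Example 1}
On the round $\mathbb S^2$ we have $\mu_2=\mu_3=\mu_4=2$. So for small $\eta>0$ the operator
\[
-\Delta-\frac{4(2+\eta)}{(1+|x|^2)^2}\qquad\text{in }\R^2
\]
has $\ind=4$ and $\osc=2$. Hence Theorem~\ref{t-plane} is sharp for $n=2$, as it trivially is for $n=1$. The same values are attained on a large disc. Placing copies in disjoint discs gives $\ind=2\osc$ with $\osc$ arbitrarily large. The best possible factor in Theorem~\ref{t-plane} therefore lies between $2$ and $3$. We do not know its value.

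\subsection{Example 2}
Let $N=2$, and suppose that $\mu_k>\mu_{k-1}$ has multiplicity $m$. Theorem~\ref{t-plane} and Lemma~\ref{l-courant} give $k+m-1\le3k-2$, that is, $m\le2k-1$. This is Nadirashvili's bound for the sphere \cite{nad}. Any reduction of the factor $3$ would reduce the leading coefficient in this bound.

\subsection{Example 3}
Let $N\ge3$. By a theorem of Colin de Verdi\`ere \cite{cdv}, for every $m$ there is a metric on $\mathbb S^N$ for which $\mu_2$ has multiplicity $m$. Lemma~\ref{l-courant} then yields a linear operator on $\R^N$ with smooth coefficients, $\osc\le2$ and $\ind\ge m+1$. So Theorem~\ref{t-plane} has no analogue for $N\ge3$.

\subsection{Example 4}
Let $N=2$ and $q>p$, and suppose that
\[
Q_{A,V}[\varphi]\ge S\Big(\int_\Omega w|\varphi|^q\dx\Big)^{p/q}\qquad\text{for all }\varphi\in C_c^\infty(\Omega),
\]
where $S>0$ and $0<w\in L^1_\loc(\Omega)$. Put $r=q/(q-p)$. If $W\ge0$ and $Q_{A,V-W}$ is supercritical in $\omega$, then H\"older's inequality gives $\int_\omega W^rw^{1-r}\dx>S^r$. Summing over disjoint sets and applying Theorem~\ref{t-plane}, we find
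\begin{equation}\label{e-clr}
\ind(Q_{A,V-W})\le3\,S^{-r}\int_\Omega W^rw^{1-r}\dx .
\end{equation}
For $p=2$, estimates of this type are known in an abstract setting, with $e^{r-1}$ in place of $3$ \cite{fls}. Those proofs use the heat semigroup, whereas \eqref{e-clr} holds for all $p$.

For instance, let $\Omega\subsetneq\R^2$ be convex, let $\delta$ be the distance to $\partial\Omega$, and let $1<p<2$. Take $A$ to be the identity and $V=-\big(\frac{p-1}{p}\big)^p\delta^{-p}$. The Hardy--Sobolev--Maz'ya inequality of \cite{bks} is our hypothesis with $w=1$ and $q=2p/(2-p)$. Therefore $\ind(Q_{A,V-W})\le C\int_\Omega W^{2/p}\dx$, although the sharp Hardy term has been subtracted.

\subsection{Example 5}
Consider a finite planar graph with edge weights $w_{xy}>0$, and the form
\[
Q[\varphi]=\sum_{\{x,y\}}w_{xy}(\varphi(x)-\varphi(y))^2+\sum_xV(x)\varphi(x)^2 .
\]
Here $Q[\varphi]\ge\sum_GQ[\varphi\mathbf 1_G]$, where $G$ runs over the components of $\{\varphi>0\}$ and of $\{\varphi<0\}$. Let $G_1,\dots,G_m$ be all connected vertex sets that support a function of negative energy. Thickening a planar drawing turns them into polygons $D_i$, which meet exactly when the $G_i$ share a vertex. Formula \eqref{e-coord}, with minima over $G_i$, and Lemma~\ref{l-top} show that Theorem~\ref{t-plane} holds for $Q$, with disjoint vertex sets in place of open sets.

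For the normalized Laplacian, it follows that for $2\le k$ and $3k-4$ at most the number of vertices, there are $k$ disjoint sets whose first Dirichlet eigenvalues are at most $\lambda_{3k-4}$. By the Dirichlet form of Cheeger's inequality, each contains a set of conductance at most $\sqrt{2\lambda_{3k-4}}$. The bound of \cite{lot} is $C\sqrt{\lambda_{2k}}$ with an unspecified constant. Ours uses a later eigenvalue when $k>4$, but retains Cheeger's original constant.

\end{document}
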